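\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}^+(d)}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\hphi}{\widehat\varphi}
\newcommand{\hm}{\widehat m}
\newcommand{\rhoR}{\varrho_{\mathrm R}}
\newcommand{\Fe}{F_{\mathrm e}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\step}[1]{\medskip\noindent{\it #1}.}
\allowdisplaybreaks

\begin{document}

\noindent{\Large\bf Swelling porous solids in the Eulerian frame:\\[.2em]
existence by a single Galerkin approximation}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}.
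A short existence proof is given for the Eulerian model of swelling
viscoelastic solids due to Roub\'\i\v cek and Stefanelli. Velocity and chemical
potential are treated as one unknown, and the solvent content is eliminated by
a Legendre transform. The resulting Galerkin scheme respects the constraint on
the solvent content and has an exact energy balance. The stored energy is not
cut off, and one limit passage suffices. Three regularity assertions of the
original statement are shown to need provisos. Two borderline situations, which
the original argument does not cover either, are settled only in part.}

\section{Introduction}

Gels and many other porous solids swell when they take up a solvent, often at
large strains. The usual description splits the deformation gradient into an
elastic and a swelling factor and lets the chemical potential drive the solvent,
see e.g.\ \cite{CheAna,HZZS}. Roub\'\i\v cek and Stefanelli \cite{RS} cast such a
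model entirely in actual coordinates. It has inertia, a stored energy which may
be nonconvex and singular under compression, and a Kelvin--Voigt viscosity of
multipolar type. Their main result \cite[Prop.~3.4]{RS} provides weak solutions
that satisfy the energy balance.

The proof in \cite{RS} has several layers. The stored energy and the determinant
are cut off, the constraint $0\le z\le1$ on the solvent content is penalized,
and an artificial diffusion is added. Two Galerkin indices are sent to infinity
in turn, and the cut-off is removed by continuation. The transport of the
deformation gradient takes a further parabolic regularization with its own
Galerkin scheme. Regularization and semi-discretization also underlie the
related Eulerian results \cite{Rou22,Rou23}; for other discretizations see
\cite{Rou24,ZP}. We know of no later, shorter proof for the swelling model.

Most of these layers have one cause. The energy estimate tests the diffusion
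equation by the chemical potential $\mu$, which does not lie in the Galerkin
space used for $z$. Here we discretize $\mu$ instead. Then $z$ is a function of
$\mu$ and of the deformation gradient, with values in $[0,1]$. Momentum and
solvent content together form the gradient of one convex function of $(v,\mu)$,
where $v$ is the velocity. The two balance laws thus become a single equation.
One monotonicity inequality gives compactness, and one lemma gives the energy
balance both for the approximations and for their limit.

The ingredients are known in other settings. The chain rule for a Legendre
transform and compactness by monotonicity go back to Alt and Luckhaus \cite{AL}.
Our chain rule is a time-dependent variant of theirs, phrased as an envelope
theorem in the spirit of \cite{MS}. Obtaining bounds on a concentration from the
dual variable is the boundedness-by-entropy principle \cite{Jue}. The Legendre
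transform is customary in computations for gels, see \cite{Kim} and its
references, and convexity in the momentum is exploited in \cite{Rou24}.
Combining a Galerkin velocity with exact transport is classical for fluids
\cite{AKM,NNS} and is also done in \cite{RS}. What we add is the observation that
these devices fit the swelling model exactly, by the cancellation
\eqref{cancel}. No result of \cite{RS} is used.

Proposition~\ref{main} is the result of \cite{RS} with the following
qualifications. Three regularity assertions printed there are false without
provisos; Remark~\ref{rem-false} gives counterexamples. In two situations we fall
short of the printed statement, as does the argument in \cite{RS}; see
Remark~\ref{rem-open}. First, if the integrability exponents lie outside the
range $2\le r\le p$, we obtain existence and the energy balance but weaker
regularity. Second, we obtain only a short-time solution when three things
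occur together: the domain is an affine image of a rotationally symmetric one,
the traction does work on the corresponding rotations, and the stored energy
has no lower bound linear in the determinant.

Section~\ref{sec-model} recalls the model and rewrites it in the unknown
$(v,\mu)$. Section~\ref{sec-anal} contains the existence proof, followed by the
comparison with the original statement.

\section{The model}\label{sec-model}

Throughout, $\Omega\subset\R^d$, $d\le3$, is a bounded Lipschitz domain with
boundary $\Gamma$ and outer normal $n$, and $I=[0,T]$, $Q=I\times\Omega$.
Table~1 lists the physical quantities.

\begin{center}\small
\begin{tabular}{|ll|ll|}\hline
$v$, $\varrho$ & velocity, mass density & $\varphi$ & stored energy\\
$F=\lambda(z)\Fe$ & deformation gradient & $\zeta$, $\nu$ & viscous potential, hyperviscosity\\
$z$, $\mu$ & solvent content, chemical potential & $m$, $\varkappa$ & mobility, boundary permeability\\
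$e(v)$ & symmetric part of $\nabla v$ & $g$, $f$, $h$ & gravity, traction, influx\\ \hline
\end{tabular}

\smallskip{\sl Table 1.} Notation.
\end{center}

\subsection{The governing equations}

The swelling stretch $\lambda$ enters only through
$\hphi(F,z)=\varphi(F/\lambda(z),z)$ and $\hm(F,z)=m(F/\lambda(z),z)$.
The system of \cite{RS} is
\begin{subequations}\label{system}
\begin{align}
&\partial_t\varrho+\Div(\varrho v)=0,\qquad
 \partial_tF+(v\cdot\nabla)F=(\nabla v)F,\label{transport}\\
&\partial_t(\varrho v)+\Div(\varrho v\otimes v)
 =\Div(\mathsf T+\mathsf D)+\varrho g,\label{momentum}\\
&\partial_tz+v\cdot\nabla z=\Div\big(\hm(F,z)\nabla\mu\big),\qquad
 \mu\in\hphi'_z(F,z)+N_{[0,1]}(z).\label{diffusion}
\end{align}
\end{subequations}
Here $N_{[0,1]}$ is the normal cone of $[0,1]$, and
\[
\mathsf T=\hphi'_F(F,z)F^\top+\hphi(F,z)\mathbb I,\quad
\mathsf D=\zeta'_e(z,e(v))-\Div\HH,\quad
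\HH=\nu|\nabla e(v)|^{p-2}\nabla e(v).
\]
With $\Div_{\rm S}$ the surface divergence and $(\cdot)_{\rm t}$ the tangential
part, the conditions on $\Gamma$ are
\begin{equation}\label{BC}
\begin{gathered}
v\cdot n=0,\qquad
\big((\mathsf T+\mathsf D)n-\Div_{\rm S}(\HH n)\big)_{\rm t}=f,\\
\nabla e(v):(n\otimes n)=0,\qquad \hm(F,z)\nabla\mu\cdot n+\varkappa\mu=h.
\end{gathered}
\end{equation}
The initial values are $v_0$, $F_0$, $z_0$ and $\varrho_0=\rhoR/\det F_0$. By
\eqref{transport}, the product $\varrho\det F$ has zero material derivative.
Hence $\varrho=\rhoR/\det F$, where the referential density $\rhoR$ is carried
along by the flow. This is how the formula must be read in \cite{RS}, whose proof
uses the continuity equation; compare \cite[Sect.~2.1]{Rou23}.

\subsection{The chemical potential as the primary variable}

Let
\[
\varphi^*(F,\mu)=\max_{0\le z\le1}\big(\mu z-\hphi(F,z)\big),
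\]
and let $Z(F,\mu)$ be the maximizer. We shall see in Lemma~\ref{lem-Z} that the
inclusion in \eqref{diffusion} means $z=Z(F,\mu)$, and that
\begin{equation}\label{envelope}
(\varphi^*)'_\mu=Z(F,\mu),\qquad (\varphi^*)'_F=-\hphi'_F\big(F,Z(F,\mu)\big).
\end{equation}
Group the variables as $a=(\varrho,F)$ and $u=(v,\mu)$, and put
\[
\psi(a,u)=\frac\varrho2|v|^2+\varphi^*(F,\mu),\qquad
\beta(a,u)=\psi'_u(a,u)=\big(\varrho v,Z(F,\mu)\big).
\]
Given $a$ and $u$, set $z=Z(F,\mu)$ and define three functionals, acting on pairs
$w=(\tilde v,\tilde\mu)$ with $\tilde v\cdot n=0$:
\begin{align*}
\langle A,w\rangle&=\int_\Omega\zeta'_e(z,e(v)):e(\tilde v)
 +\HH\,\vdots\,\nabla e(\tilde v)+\hm(F,z)\nabla\mu\cdot\nabla\tilde\mu\,dx
 +\int_\Gamma\varkappa\mu\tilde\mu\,dS,\\
\langle B,w\rangle&=\int_\Omega(\mathsf T-\varrho v\otimes v):\nabla\tilde v
 -z\Div(\tilde\mu v)\,dx,\\
\langle L,w\rangle&=\int_\Omega\varrho g\cdot\tilde v\,dx
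 +\int_\Gamma f\cdot\tilde v+h\tilde\mu\,dS.
\end{align*}
The weak form of \eqref{momentum}, \eqref{diffusion} and \eqref{BC} is then the
single equation $\partial_t\beta(a,u)+A+B=L$, with the initial value
$b_0=(\varrho_0v_0,z_0)$.

\subsection{Energy balance}

The total energy is $\mathcal E=\int_\Omega\frac\varrho2|v|^2+\hphi(F,z)\,dx$, and
we write $\mathcal E_0$ for its value at the initial data. Since
$\langle A,u\rangle$ is the dissipation rate and $\langle L,u\rangle$ is the power
of the loads, the balance to be proved is
\begin{equation}\label{balance}
\mathcal E(t)+\int_0^t\langle A,u\rangle\,ds
=\mathcal E_0+\int_0^t\langle L,u\rangle\,ds .
\end{equation}
It rests on two pointwise identities. The first is convex duality: for
$0\le z\le1$,
\begin{equation}\label{fenchel}
\frac\varrho2|v|^2+\hphi(F,z)
=\max_{w\in\R^{d+1}}\big((\varrho v,z)\cdot w-\psi(a,w)\big).
\end{equation}
The maximum is attained at $w=(v,\mu)$ whenever $z=Z(F,\mu)$, for instance with
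$\mu=\hphi'_z(F,z)$. The second holds when $a$ solves \eqref{transport} and
$z=Z(F,\mu)$:
\begin{equation}\label{cancel}
(\mathsf T-\varrho v\otimes v):\nabla v-z\Div(\mu v)
+\psi'_a(a,u)\cdot\partial_ta=-\Div\big(\psi(a,u)v\big).
\end{equation}
Indeed, $\psi'_a\cdot\partial_ta=\frac12|v|^2\partial_t\varrho-\hphi'_F:\partial_tF$ by
\eqref{envelope}. The terms containing $\varrho$ add up to
$-\Div(\frac\varrho2|v|^2v)$. The others add up to
\[
(\hphi-\mu z)\Div v+\hphi'_F:(v\cdot\nabla)F-z\,v\cdot\nabla\mu
=-\Div\big(\varphi^*(F,\mu)v\big).
\]
Neither the momentum equation nor the diffusion equation has been used, so
\eqref{cancel} remains true for a Galerkin approximation of $u$.

\section{The analysis by a Galerkin approximation in $(v,\mu)$}\label{sec-anal}

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $C_{\rm w}$ for weakly
continuous functions. We omit $\Omega$ and the target spaces from the notation
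of function spaces. For some $\kappa,\bar\varepsilon>0$ we assume
\begin{subequations}\label{ass}
\begin{align}
&0\le\varphi\in C^1(\GL\times\R),\qquad 0<\lambda\in C^1(\R),\\
&z\mapsto\hphi(F,z)-\tfrac\kappa2z^2\ \text{ is convex on $[0,1]$ for each }F\in\GL,
 \label{ass-convex}\\
&\zeta\in C^1,\quad\zeta(z,\cdot)\text{ is convex},\quad
 \bar\varepsilon|e|^2\le\zeta(z,e)\le(1+|e|^2)/\bar\varepsilon,\label{ass-zeta}\\
&m\text{ is continuous and bounded},\quad\inf m>0,\quad\nu,\varkappa>0,\quad p,r>d,\\
&g\in L^1(I;L^\infty),\quad f\in L^{p'}(I;L^1(\Gamma)),\quad
 h\in L^2(I;L^{4/3}(\Gamma)),\\
&v_0,z_0\in L^2,\quad0\le z_0\le1,\quad F_0,\rhoR\in W^{1,r},\quad
 \min_{\overline\Omega}\det F_0>0,\quad\min_{\overline\Omega}\rhoR>0.
\end{align}
\end{subequations}
These are the hypotheses of \cite{RS}, slightly weakened: we need neither
$\varphi\ge\kappa/\det\Fe$ nor $z_0\in W^{1,r}$. The conditions $\nu,\varkappa>0$ and
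$0\le z_0\le1$ are tacit there. Put $q=\min(p,r)$ and
\begin{gather*}
V=\{v\in W^{2,p}:\ v\cdot n=0\text{ on }\Gamma\},\qquad X=V\times H^1,\\
\mathcal V=L^p(I;V)\cap L^2(I;H^1),\qquad\mathcal X=\mathcal V\times L^2(I;H^1).
\end{gather*}
Then $V\subset C^1(\overline\Omega)$, the embedding $X\subset L^2$ is compact and
dense, and $\mathcal V\subset L^2(I;W^{1,q})$. Moreover $\mathcal V=L^p(I;V)$ unless
$p<2$, which can happen only for $d=1$.

To control the traction for all times we shall use one of the conditions
\begin{equation}\label{traction}
\begin{aligned}
&\text{(a)}\quad\textstyle\int_\Gamma f(t)\cdot\bar v\,dS=0\ \text{ for a.a.\ $t$ and
 every affine }\bar v\in V,\quad\text{or}\\
&\text{(b)}\quad\varphi(\Fe,z)\ge c\det\Fe\ \text{ for some $c>0$ and all }
 \Fe\in\GL,\ z\in[0,1].
\end{aligned}
\end{equation}
Condition (a) holds for every $f$ unless $\Omega$ is an affine image of a
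rotationally symmetric domain. Indeed, the flow of an affine $\bar v\in V$
preserves $\Omega$ (see the proof of Lemma~\ref{lem-flow}), hence also its
barycentre and its matrix of second moments. It is therefore a group of
rotations in suitable affine coordinates.

We say that $a=(\varrho,F)$ is \emph{transported by} $v\in\mathcal V$ if
\[
a\in L^\infty(I;W^{1,q})\cap H^1(I;L^q),
\]
$a$ maps $\overline Q$ into $(0,\infty)\times\GL$, $a(0)=(\varrho_0,F_0)$, and
\eqref{transport} holds a.e. Since $q>d$, the space just displayed embeds
compactly into $C(\overline Q)$ by the Aubin--Lions--Simon lemma \cite{Sim}.

\begin{definition}[Weak solutions]\label{def}
A quintuple $(\varrho,v,F,z,\mu)$ is a weak solution if $u=(v,\mu)\in\mathcal X$,
$v,z\in C_{\rm w}(I;L^2)$, $a=(\varrho,F)$ is transported by $v$, $z=Z(F,\mu)$ a.e., and
\begin{equation}\label{weak}
\int_\Omega(\varrho v,z)(t)\cdot w\,dx=\int_\Omega b_0\cdot w\,dx
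+\int_0^t\langle L-A-B,w\rangle\,ds\qquad\text{for all }t\in I,\ w\in X.
\end{equation}
\end{definition}

Testing with functions in $C^1(I;X)$ shows that such a quintuple satisfies
\cite[Def.~3.1]{RS}, where the initial datum printed as $\mu_0$ is $z_0$. The
variational inequality of that definition is the relation $z=Z(F,\mu)$.

By \eqref{ass-zeta} we have $|\zeta'_e|\le C(1+|e|)$ and
$\zeta'_e:e\ge\bar\varepsilon|e|^2-1/\bar\varepsilon$. Also, $H^1$ has traces in
$L^4(\Gamma)$. Suppose that $a$ takes values in a compact subset of
$(0,\infty)\times\GL$, that $u$ is bounded in $\mathcal X$, and that $v$ is bounded in
$L^\infty(I;L^2)$. Then H\"older's inequality shows that
\begin{equation}\label{dual}
\begin{gathered}
A,\ B\ \text{ and }\ L-(\varrho g,0)\ \text{ are bounded in}\\
\mathcal X^*=\big(L^{p'}(I;V^*)+L^2(I;(H^1)^*)\big)\times L^2(I;(H^1)^*).
\end{gathered}
\end{equation}
In particular, $A$, $B$ and $L$ belong to
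$\mathcal Y:=\mathcal X^*+\big(L^1(I;L^2)\times\{0\}\big)$.

\begin{lemma}[Elimination of $z$]\label{lem-Z}
The inclusion in \eqref{diffusion} is equivalent to $z=Z(F,\mu)$. For
$z_i=Z(F_i,\mu_i)$ we have
\begin{subequations}
\begin{align}
\kappa|z_1-z_2|&\le|\mu_1-\mu_2|
 +\max_{0\le z\le1}|\hphi'_z(F_1,z)-\hphi'_z(F_2,z)|,\label{Z-lip}\\
\kappa|z_1-z_2|^2&\le(\mu_1-\mu_2)(z_1-z_2)\qquad\text{if }F_1=F_2.\label{Z-mon}
\end{align}
\end{subequations}
The function $\varphi^*$ is $C^1$, is convex in $\mu$, and satisfies
\eqref{envelope}. Its derivatives are bounded and uniformly continuous on
$K\times\R$ for each compact $K\subset\GL$.
\end{lemma}

\begin{proof}
The inclusion is the optimality condition for the strictly concave problem that
defines $Z$. Adding the optimality conditions for $z_1$ and $z_2$ and using
\eqref{ass-convex} gives
\[
\kappa|z_1-z_2|^2\le
\big(\mu_1-\mu_2+\hphi'_z(F_2,z_2)-\hphi'_z(F_1,z_2)\big)(z_1-z_2).
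\]
This yields both inequalities, and hence the uniform continuity of $Z$ on
$K\times\R$. The difference $\varphi^*(F_2,\mu_2)-\varphi^*(F_1,\mu_1)$ lies between
the values of $(\mu_2-\mu_1)z-\hphi(F_2,z)+\hphi(F_1,z)$ at $z=z_1$ and at $z=z_2$.
Since $Z$ is continuous, \eqref{envelope} follows, and with it the remaining
claims.
\end{proof}

\begin{lemma}[Transport of $\varrho$ and $F$]\label{lem-flow}
There is a continuous map $v\mapsto a[v]=(\varrho,F)$ from $C(I;V)$ to
$C(\overline Q)$ such that $a[v]$ is transported by $v$ and
\begin{equation}\label{rho}
\int_\Omega\varrho\,dx=\int_\Omega\varrho_0\,dx,\quad
\varrho\det F\ge\min\rhoR,\quad
\varrho(t)\ge e^{-\int_0^t\|\Div v\|_\infty ds}\min\varrho_0 .
\end{equation}
If $\|v\|_{L^1(I;V)}\le M$, then $a[v]$ takes values in a compact subset of
$(0,\infty)\times\GL$ that depends only on $M$ and the data, and
\begin{equation}\label{a-est}
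\|a(t)\|_{W^{1,q}}\le C_M,\qquad\|\partial_ta(t)\|_q\le C_M\|v(t)\|_{W^{1,q}} .
\end{equation}
\end{lemma}

\begin{proof}
Extend $v$ by a bounded linear operator to a field in $C(I;W^{2,p}(\R^d))$
supported in a fixed ball. This field is $C^1$ in $x$. Its flow $y(t,\cdot)$ is
therefore a $C^1$-diffeomorphism of $\R^d$, with inverse $\xi(t,\cdot)$, and
\[
\partial_t\nabla y=(\nabla v\circ y)\nabla y,\qquad
\partial_t\det\nabla y=(\Div v\circ y)\det\nabla y,\qquad
\partial_t\xi+(v\cdot\nabla)\xi=0.
\]
Thus $|\nabla y|+|\nabla\xi|\le C_M$, and $y$, $\nabla y$, $\xi$ depend continuously
on $v$ in the uniform norm. If $v$ is smooth in $x$, then
$|\partial_t\nabla^2y|\le C_M|\nabla^2v\circ y|+\|\nabla v\|_{L^\infty(\R^d)}|\nabla^2y|$.
A change of variables and Gronwall's inequality give
\begin{equation}\label{y2}
\|\nabla^2y(t)\|_{L^p(\R^d)}\le C_M\int_0^t\|v\|_{W^{2,p}(\R^d)}\,ds .
\end{equation}
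Mollifying the extended field in $x$ proves \eqref{y2} in general.

The flow preserves $\Omega$. To see this, let $0\le\chi\in C^1(\R^d)$ vanish exactly
on $\overline\Omega$. Since $v\cdot n=0$,
\[
\frac d{dt}\int_\Omega\chi\circ\xi\,dx=\int_\Omega(\chi\circ\xi)\Div v\,dx,
\]
so $\int_\Omega\chi\circ\xi\,dx$ stays zero. The open set $\xi(t,\Omega)$ thus lies in
$\overline\Omega$, and hence in its interior $\Omega$. Reversing time gives
$y(t,\Omega)\subset\Omega$.

Now define
\begin{equation}\label{formula}
F=(\nabla y\,F_0)\circ\xi,\qquad\varrho=(\varrho_0/\det\nabla y)\circ\xi .
\end{equation}
The continuity of $v\mapsto a[v]$, the relations \eqref{rho} and the pointwise
bounds can be read off. The first bound in \eqref{a-est} follows from
\eqref{y2}, because $W^{1,q}$ is an algebra and is stable under bi-Lipschitz
changes of variables. The chain rule for Sobolev functions composed with the
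$C^1$-diffeomorphism $(t,x)\mapsto(t,\xi(t,x))$ gives \eqref{transport}. These
equations imply the second bound in \eqref{a-est}.
\end{proof}

The next lemma is the only place where a time derivative is tested by the
solution. It will be applied twice.

\begin{lemma}[Energy identity]\label{lem-energy}
Let $W\subset X$ be a closed subspace, $\varepsilon\ge0$ and $G\in\mathcal Y$. Let
$u=(v,\mu)\in\mathcal X$ take values in $W$, let $v\in L^\infty(I;L^2)$, and let $a$ be
transported by $v$. Put $b(t)=b_0+\int_0^t(G-B)\,ds\in X^*$ and suppose that, for
a.a.\ $t$,
\begin{equation}\label{critical}
\int_\Omega\big(\beta(a,u)+\varepsilon u\big)(t)\cdot w\,dx=\langle b(t),w\rangle
\qquad\text{for all }w\in W.
\end{equation}
Then the function
\[
E(t)=\sup_{w\in W}\Lambda(t,w),\qquad\text{where}\quad
\Lambda(t,w)=\langle b(t),w\rangle-\int_\Omega\psi(a(t),w)+\frac\varepsilon2|w|^2\,dx,
\]
is absolutely continuous on $I$, with $E'=\langle G,u\rangle$ and
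$E(0)\le\mathcal E_0$. Whenever \eqref{critical} holds at $t$, we have
$E(t)=\mathcal E(t)+\frac\varepsilon2\|u(t)\|_2^2$, with $z=Z(F,\mu)$ in $\mathcal E$.
\end{lemma}

\begin{proof}
Condition \eqref{critical} says that $u(t)$ maximizes the concave function
$\Lambda(t,\cdot)$ on $W$. The last assertion and the bound on $E(0)$ therefore
follow from \eqref{fenchel}. In particular $E\in L^1(I)$.

For fixed $w$, the function $\Lambda(\cdot,w)$ is absolutely continuous, with
derivative
\[
\Lambda'(\tau,w)=\langle(G-B)(\tau),w\rangle
-\int_\Omega\psi'_a(a(\tau),w)\cdot\partial_ta(\tau)\,dx .
\]
By Lemma~\ref{lem-Z}, $\psi(a,u)v\in W^{1,1}(\Omega)$ at a.a.\ times, and the Sobolev
chain rule justifies \eqref{cancel}. Integrating \eqref{cancel} over $\Omega$ and
using $v\cdot n=0$, we find
\begin{equation}\label{diag}
\Lambda'(s,u(s))=\langle G(s),u(s)\rangle\qquad\text{for a.a.\ }s.
\end{equation}
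Since $u(s)$ is a maximizer at time $s$ and a competitor at time $t$,
\begin{equation}\label{compare}
E(t)-E(s)\ge\int_s^t\Lambda'(\tau,u(s))\,d\tau\qquad\text{for all $t$ and a.a.\ $s$}.
\end{equation}
The integrand has the form
\begin{equation}\label{pairs}
\Lambda'(\tau,u(s))=\sum_j\langle f_j(\tau),\phi_j(s)\rangle
+o(1)\,\|\partial_tF(\tau)\|_1 .
\end{equation}
Here the sum is finite, $f_j\in L^{\alpha_j}(I;Y_j^*)$ and
$\phi_j\in L^{\alpha_j'}(I;Y_j)$ for reflexive spaces $Y_j$ and
$1\le\alpha_j<\infty$, and $o(1)$ vanishes for $\tau=s$ and tends to zero uniformly
as $|\tau-s|\to0$. For the term with $G-B$, this is the definition of
$\mathcal Y$. The term with $\partial_t\varrho$ equals
$-\frac12\int_\Omega(\varrho v)(\tau)\cdot\nabla|v(s)|^2\,dx$, where
$\varrho v\in L^{p'}(I;L^2)$ and $\nabla|v|^2\in L^p(I;L^2)$. In the term with
$\partial_tF\in L^1(I;L^q)$, we replace $(\varphi^*)'_F(F(\tau),\mu(s))$ by the bounded
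function $(\varphi^*)'_F(F(s),\mu(s))$. By Lemma~\ref{lem-Z}, the error is the last
term of \eqref{pairs}.

Take $t=s+\delta$ in \eqref{compare} and divide by $\delta$. As $\delta\to0$, the
averages of $f_j$ between $s$ and $s+\delta$ converge to $f_j$ in $L^{\alpha_j}$. By
\eqref{diag}, the right-hand side thus tends to $\langle G,u\rangle$ in
$L^1_{\rm loc}(0,T)$. Using both signs of $\delta$, we get $E'=\langle G,u\rangle$ in
distributions. So $E$ agrees a.e.\ with an absolutely continuous function
$\widetilde E$.

It remains to show that $E=\widetilde E$ everywhere. As a supremum of continuous
functions, $E$ is lower semicontinuous, so $E\le\widetilde E$. Conversely, average
\eqref{compare} over $s$ in an interval $J\subset I$ that contains $t$. By
\eqref{pairs} and H\"older's inequality,
\[
E(t)\ge\frac1{|J|}\int_J\widetilde E\,ds
-\sum_j\|f_j\|_{L^{\alpha_j}(J;Y_j^*)}\|\phi_j\|_{L^{\alpha_j'}(J;Y_j)}-o(1).
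\]
Letting $|J|\to0$ gives $E(t)\ge\widetilde E(t)$.
\end{proof}

We can now state and prove the main result.

\begin{proposition}[Existence, energy balance and regularity]\label{main}
Assume \eqref{ass} and \eqref{traction}. Then there is a weak solution that
satisfies \eqref{balance} for every $t\in I$, and
\[
\varrho,F\in H^1(I;L^q),\quad z\in H^1(I;(H^1)^*),\quad
\varrho v\in L^p(I;W^{1,q}),\quad\partial_t(\varrho v)-\varrho g\in\mathcal V^* .
\]
Moreover,
\begin{itemize}
\item[\rm(i)] $\varrho v\in L^4(I;W^{1,4})$ if $q\ge4$;
\item[\rm(ii)] $\varrho v\in W^{1,p'}(I;V^*)$ if $p\ge2$ and $g\in L^{p'}(I;L^1)$;
\item[\rm(iii)] $z\in L^2(I;H^1)$ if $q\ge2$ and $\hphi'_z$ is locally Lipschitz in
$F$, uniformly in $z\in[0,1]$.
\end{itemize}
Without \eqref{traction}, all of this holds on some interval $[0,T_*]$ with $T_*>0$.
\end{proposition}

\begin{proof}
Let $X_k\subset X$ be nested finite-dimensional subspaces with dense union. We look
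for $u_k=(v_k,\mu_k)\in C(I;X_k)$ such that, for all $t\in I$ and $w\in X_k$,
\begin{equation}\label{galerkin}
\int_\Omega\Big(\beta(a_k,u_k)+\frac{u_k}k\Big)(t)\cdot w\,dx
=\int_\Omega b_0\cdot w\,dx+\int_0^t\langle L_k-A_k-B_k,w\rangle\,ds .
\end{equation}
Here $a_k=a[v_k]$, and $z_k=Z(F_k,\mu_k)$, $A_k$, $B_k$, $L_k$ are built from
$(a_k,u_k)$.

\step{Step 1: Galerkin solutions}
Give $X_k$ the norm of $L^2$, and let $\pi$ be the radial retraction of $X_k$ onto
the closed ball of radius $R$. Given $\bar u\in C(I;X_k)$, compute $a$ and the
right-hand side $b\in C(I;X_k^*)$ of \eqref{galerkin} from $\pi\bar u$. By
Lemma~\ref{lem-flow} and dominated convergence, the map $\bar u\mapsto(a,b)$ is
continuous into $C(\overline Q)\times C(I;X_k^*)$. Its range is relatively compact,
by \eqref{a-est} and because $\|b'(t)\|$ is bounded by a fixed integrable function.
All these $a$ take values in one compact subset of $(0,\infty)\times\GL$.

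For each $t$, the map $u\mapsto\beta(a(t),u)+u/k$ from $X_k$ to $X_k^*$ is continuous
and strongly monotone. It therefore takes the value $b(t)$ at exactly one point
$u(t)$. Solutions for two sets of data satisfy
\[
\|u_1-u_2\|_2\le k\|b_1-b_2\|_{X_k^*}+k\|\beta(a_1,u_2)-\beta(a_2,u_2)\|_2 .
\]
By \eqref{Z-lip}, $u$ thus belongs to $C(I;X_k)$ and depends continuously on $(a,b)$.
So $\bar u\mapsto u$ is continuous with relatively compact range, and Schauder's
theorem gives a fixed point $u_k$.

The value $u_k(0)$ does not depend on $R$. We take $R>\|u_k(0)\|_2$ and let $[0,t_k]$
be the largest interval in $I$ on which $\|u_k\|_2\le R$. On this interval $u_k$
solves \eqref{galerkin}.

\step{Step 2: A-priori estimates}
Lemma~\ref{lem-energy} on $[0,t_k]$, with $W=X_k$, $\varepsilon=1/k$ and $G=L_k-A_k$,
gives
\begin{equation}\label{balance-k}
E_k(t)+\int_0^t\langle A_k,u_k\rangle\,ds\le\mathcal E_0+\int_0^t\langle L_k,u_k\rangle\,ds,
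\qquad E_k=\mathcal E_k+\frac1{2k}\|u_k\|_2^2 ,
\end{equation}
where $\mathcal E_k$ is the total energy of the approximation. Below, the constants
do not depend on $k$, $R$ or $t_k$. We have
\[
\langle A_k,u_k\rangle\ge cD_k-C,\qquad
D_k:=\|e(v_k)\|_2^2+\|\nabla e(v_k)\|_p^p+\|\mu_k\|_{H^1}^2 .
\]
By conservation of mass, the power of gravity is at most $\|g\|_\infty(C+E_k)$. The
influx term is at most $C\|h\|_{L^{4/3}(\Gamma)}\|\mu_k\|_{H^1}$.

For the traction we use
$\partial_j\partial_lv_i=\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl}$. With the
compactness of $W^{2,p}\subset W^{1,p}$, this identity gives, by the usual
contradiction argument,
\begin{equation}\label{korn}
\|v\|_V\le C\big(\|\nabla e(v)\|_p+\|v\|_1\big),\qquad
\min_{\bar v\in V\text{ affine}}\|v-\bar v\|_V\le C\|\nabla e(v)\|_p
\qquad(v\in V).
\end{equation}
Consequently
\begin{equation}\label{f-est}
\int_\Gamma f\cdot v_k\,dS\le C\|f\|_{L^1(\Gamma)}\big(\|\nabla e(v_k)\|_p+1+E_k\big).
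\end{equation}
In case (a) of \eqref{traction}, this follows from the second inequality in
\eqref{korn}. In case (b) it follows from the first, because
\begin{equation}\label{L1}
2\|v_k\|_1\le\int_\Omega\varrho_k|v_k|^2+\frac1{\varrho_k}\,dx
\end{equation}
and $1/\varrho_k\le C\det F_k\le C\hphi(F_k,z_k)$ by \eqref{rho}. The inequalities of
Young and Gronwall now give
\begin{equation}\label{apriori}
\max_{[0,t_k]}E_k+\int_0^{t_k}D_k\,ds\le C_0 .
\end{equation}
In particular $\|u_k\|_2^2\le2kC_0$. If we also choose $R^2>2kC_0$, then $t_k=T$.

By \eqref{apriori} and $p>d$, the functions $\Div v_k$ are bounded in
$L^1(I;L^\infty)$. So $\varrho_k\ge c>0$ by \eqref{rho}, and $v_k$ is bounded in
$L^\infty(I;L^2)$. By \eqref{korn}, $u_k$ is bounded in $\mathcal X$; if $p<2$, note
that $d=1$ and $e(v_k)=\nabla v_k$. Lemma~\ref{lem-flow} then bounds $a_k$ in
$L^\infty(I;W^{1,q})\cap H^1(I;L^q)$ and confines its values to a fixed compact subset
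of $(0,\infty)\times\GL$. Hence \eqref{dual} holds uniformly in $k$.

\step{Step 3: Limit passage}
Along a subsequence, $u_k\rightharpoonup u$ in $\mathcal X$,
$v_k\rightharpoonup v$ weakly* in $L^\infty(I;L^2)$, $a_k\to a$ uniformly, and
$\HH_k\rightharpoonup\overline\HH$ in $L^{p'}(Q)$. The equations \eqref{transport} pass
to the limit once we write $(v\cdot\nabla)F=\Div(F\otimes v)-F\Div v$. So $a$ is
transported by $v$.

The functions $\beta_k=(\varrho_kv_k,z_k)$ are bounded in $C(I;L^2)$, and $u_k/k\to0$
in that space. By \eqref{dual} and $|\varrho_kg|\le C|g|$, the right-hand sides of
\eqref{galerkin} are equicontinuous in $t$ for each $w\in\bigcup_lX_l$. The
Arzel\`a--Ascoli theorem and a diagonal argument give $b\in C_{\rm w}(I;L^2)$ with
$\beta_k(t)\rightharpoonup b(t)$ in $L^2$ for every $t$. Since $L^2\subset X^*$ compactly,
$\beta_k\to b$ strongly in $L^s(I;X^*)$ for all $s<\infty$. Therefore
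$\int_Q\beta_k\cdot(u_k-u)\to0$. Also $\beta(a_k,u)\to\beta(a,u)$ in $L^2(Q)$ by
\eqref{Z-lip}. Now \eqref{Z-mon} yields
\[
\int_Q\varrho_k|v_k-v|^2+\kappa|z_k-Z(F_k,\mu)|^2
\le\int_Q\big(\beta_k-\beta(a_k,u)\big)\cdot(u_k-u)\longrightarrow0 .
\]
Thus $v_k\to v$ and $z_k\to z:=Z(F,\mu)$ in $L^2(Q)$, and $b=(\varrho v,z)$ a.e. We
choose the representatives of $v$ and $z$ for which this holds at every $t$. They are
weakly continuous, and $0\le z(t)\le1$.

Interpolation with the bound in $L^p(I;V)$ gives $\nabla v_k\to\nabla v$ in $L^1(Q)$.
We may thus assume that $v_k$, $\nabla v_k$ and $z_k$ converge a.e. Then
$\mathsf T_k$ and $\hm(F_k,z_k)$ converge a.e.\ and boundedly,
$\varrho_kv_k\otimes v_k$ converges in $L^1(Q)$, and $\zeta'_e(z_k,e(v_k))$ converges
weakly in $L^2(Q)$, each to the corresponding expression in $(a,v,z)$. We can
therefore pass to the limit in \eqref{galerkin}. By density we obtain \eqref{weak}
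with $A$ replaced by the functional $\overline A$ that has $\overline\HH$ in place of
$\HH$.

\step{Step 4: Energy balance and the hyperstress}
Apply Lemma~\ref{lem-energy} with $W=X$, $\varepsilon=0$ and $G=L-\overline A$. Since
$X$ is dense in $L^2$, \eqref{fenchel} shows that $E(t)=\mathcal E(t)$ for every $t$,
including $t=0$. Hence
\begin{equation}\label{balance-bar}
\mathcal E(t)+\int_0^t\langle\overline A,u\rangle\,ds
=\mathcal E_0+\int_0^t\langle L,u\rangle\,ds\qquad\text{for all }t\in I.
\end{equation}
We compare this with \eqref{balance-k} at $t=T$. The work of the loads converges,
because $\varrho_kv_k\rightharpoonup\varrho v$ weakly* in $L^\infty(I;L^2)$ and
$u_k\rightharpoonup u$ in $\mathcal X$. For each $w\in\bigcup_lX_l$ we have
$\Lambda_k(T,w)\to\Lambda(T,w)$, so $\mathcal E(T)\le\liminf E_k(T)$. It follows that
\[
\limsup_{k\to\infty}\int_0^T\langle A_k,u_k\rangle\,ds
\le\int_0^T\langle\overline A,u\rangle\,ds .
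\]
On the left, the term with $\zeta'_e$ is lower semicontinuous by Fatou's lemma. The
two terms quadratic in $\mu_k$ are lower semicontinuous by the weak convergence of
$\hm(F_k,z_k)^{1/2}\nabla\mu_k$ and of the traces. With
$N=\limsup\|\nabla e(v_k)\|_{L^p(Q)}$, what remains is
\[
\nu N^p\le\int_Q\overline\HH\,\vdots\,\nabla e(v)\le\nu N^{p-1}\|\nabla e(v)\|_{L^p(Q)} .
\]
So $N\le\|\nabla e(v)\|_{L^p(Q)}$, and $\nabla e(v_k)\to\nabla e(v)$ strongly by the
uniform convexity of $L^p$. Hence $\overline A=A$. We have found a weak solution, and
\eqref{balance-bar} is \eqref{balance}.

\step{Step 5: Regularity}
The regularity of $\varrho$ and $F$ is part of being transported by $v$. Since
$W^{1,q}$ is an algebra, $\varrho v\in L^p(I;W^{1,q})$, which gives (i). The assertions
on $\partial_tz$ and $\partial_t(\varrho v)$, including (ii), follow from \eqref{weak}
and \eqref{dual}. Under the hypothesis of (iii), \eqref{Z-lip} makes $Z$ Lipschitz on
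$F(\overline Q)\times\R$. Thus $|\nabla z|\le C(|\nabla\mu|+|\nabla F|)\in L^2(Q)$.

\step{Step 6: Short times without \eqref{traction}}
In the definition of $t_k$, require in addition that
$\int_0^{t_k}\|\Div v_k\|_\infty\,ds\le1$. Then $1/\varrho_k\le C$ on $[0,t_k]$ by
\eqref{rho}. So \eqref{L1} gives \eqref{f-est}, and \eqref{apriori} follows as before.
It implies $\int_0^{t_k}\|\Div v_k\|_\infty\,ds\le C(t_k^{1/2}+t_k^{1/p'})$. Hence
$t_k\ge T_*$ for some $T_*>0$ independent of $k$, and the rest of the proof applies on
$[0,T_*]$.
\end{proof}

\begin{remark}[The provisos in (i)--(iii)]\label{rem-false}
In \cite{RS}, the conclusions of (i)--(iii) are stated unconditionally. For each of
them there are admissible data for which it fails for \emph{every} weak solution.
Take $f=0$. Bounded solutions of \eqref{transport} are unique for $v\in L^p(I;V)$,
so \eqref{y2} and \eqref{formula} apply to any weak solution.

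(i) Let $d<r<4\le p$, $F_0=\mathbb I$ and $v_0\ne0$. Let $\rhoR\in W^{1,r}$ be positive
and belong to $W^{1,4}$ on no open set. Then $\det F(t)\in W^{1,p}$ and
$\varrho\det F=\rhoR\circ\xi$. If $\varrho v(t)\in W^{1,4}$ and $v(t,x)\ne0$, then $\rhoR$
is in $W^{1,4}$ near $\xi(t,x)$, which is impossible. So
$\varrho v\in L^4(I;W^{1,4})$ would force $v=0$, contrary to $v_0\ne0$.

(ii) Let $p\ge2$ and $g=\gamma(t)\bar v(x)$, with $0\ne\bar v\in C_c^\infty$ and
$\gamma\in L^1(I)\setminus L^{p'}(I)$. By \eqref{dual}, the derivative of
$\int_\Omega\varrho v\cdot\bar v\,dx$ differs from $\gamma\int_\Omega\varrho|\bar v|^2dx$
by a function in $L^{p'}(I)$. It is therefore not in $L^{p'}(I)$.

(iii) The proof in \cite{RS} uses second derivatives of $\hphi$, although only
$\varphi\in C^1$ is assumed. Let $\Omega=(0,1)$, $\lambda=1$, $F_0=1+x$, $z_0=\frac12$, and
\[
\varphi(F,z)=\frac1F+1+2z^2+\sum_{j\ge1}j^{-2}4^{-j}\sin(2^jz+4^jF).
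\]
Then $\varphi\in C^1$, $\varphi\ge1/F$ and $2\le\varphi''_{zz}\le6$. Suppose that
$z\in L^2(I;H^1)$, so that $z\in C(I;L^2)$. For small $t$, this continuity together
with \eqref{y2} and \eqref{formula} gives a set of positive measure on which $0<z<1$
and $\partial_xF\ne0$. For a.a.\ such $t$, pick $x_0$ in this set at which $F$, $z$ and
$\mu$ are differentiable. Near $x_0$ we have $\mu=\varphi'_z(F,z)$. Hence the periodic
function $\Theta=\varphi'_z(\cdot,z(x_0))$ satisfies $|\Theta(s_0+s)-\Theta(s_0)|\le C|s|$
at $s_0=F(x_0)$. Integrate $\Theta(s_0+4^{-j}s)-\Theta(s_0)$ against a Schwartz function
whose Fourier transform is supported in $(\frac12,2)$ and equals $1$ at $1$. This
isolates the $j$th term of the series and gives $j^{-2}2^{-j}\le C4^{-j}$ for all $j$,
a contradiction.
\end{remark}

\begin{remark}[What is not proved]\label{rem-open}
The statement in \cite{RS} has $L^r$ where we have $L^q$, and it puts no lower bound
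on the exponents other than $p,r>d$. Its proof, however, operates only for
$2<r\le p$, and there $q=r$. Indeed, \cite[Lemma~3.2]{RS} assumes $r>2$, and the
H\"older inequality used in its proof to estimate $\nabla F$ requires $r\le p$. For
$r>p$ that lemma fails: in a disc, take $F_0=\mathbb I$ and $v=\omega(|x|)x^\perp$ with
$\omega\in W^{2,p}\setminus W^{2,r}$ supported in an annulus; then $F(t)\notin W^{1,r}$
for $t>0$. For exponents outside $2\le r\le p$ we claim only the regularity in
Proposition~\ref{main}.

The statement in \cite{RS} also omits \eqref{traction}. Step~3 of its proof estimates
the traction by means of $\min\varrho$, and takes the lower bound on $\varrho$ from the
very velocity estimate that is being derived. This closes only for short times, as in
Step~6 above. The later paper \cite{Rou23}, on a thermal model, adds boundary friction
and notes that its technique cannot treat $f\ne0$ without it. Our inequality
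\eqref{f-est} repairs the estimate under \eqref{traction}. We do not know whether
global existence holds when both (a) and (b) fail.
\end{remark}

\end{document}
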